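\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
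\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Folded Multiplicity Free Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hamiltonian action on a folded symplectic manifold is multiplicity
free if the invariant functions Poisson commute off the fold.
We classify these actions for every compact connected Lie group.
The manifold need not be compact, and nothing is assumed about the
fold or its null foliation.
The invariants are a template, which is the orbit space with its moment
data, and a cohomology class of degree two.
Every template and every class occur.
For compact origami manifolds the class lies in a finite group,
which is trivial for tori but not in general.
\end{abstract}

\maketitle

\section{Introduction}

Cannas da Silva, Guillemin and Pires~\cite{CGP} extended Delzant's
theorem~\cite{De} by showing that toric origami manifolds are
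classified by collections of Delzant polytopes glued along facets.
Their theorem has three hypotheses: the manifold is compact, the null
foliation of the fold is a circle fibration, and the group is a torus.
Hockensmith~\cite{Ho} removed the first two, provided that the fold is
coorientable. His work followed that of Lee~\cite{Lee} in dimension
four and of Karshon and Lerman~\cite{KL} on noncompact symplectic toric
manifolds. For nonabelian groups the role of toric actions is played by
multiplicity free actions. Knop~\cite{Kn1}, using a theorem of
Losev~\cite{Lo}, classified these when there is no fold and the
manifold is compact or, more generally, convex.

In this paper we remove all of these hypotheses at once.
Let $G$ be any compact connected Lie group. We establish a one-to-one
correspondence between isomorphism classes
(Theorem~\ref{thm:main}):
\[
\left\{\begin{array}{c}\text{multiplicity free folded}\\
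\text{symplectic $G$-manifolds}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{templates $Q$ with}\\
\text{a class $c\in\cH(Q)$}\end{array}\right\}.
\]
Roughly, a \emph{template} is a space $Q$ with a map to the Weyl
chamber and a lattice $\Lambda$, which looks locally like one of the
following:
\begin{itemize}
\item[(I)] a moment image $P$ from Knop's classification;
\item[(II)] two copies of a region $\{h\ge0\}\subset P$, joined along
$\{h=0\}$;
\item[(III)] one copy of such a region, with $\{h=0\}$ labeled by an
element of order two in a torus.
\end{itemize}
A template determines certain roots $\sigma\in\Lambda$ and closed
subsets $Q_\sigma\subset Q$. The group $\cH(Q)$ is a hypercohomology
group, and it fits in an exact sequence
\begin{multline}\label{eq:les}
H^1(Q;\Lambda^\vee)\to\prod_\sigma H^1(Q_\sigma;\ZZ)\to\cH(Q)\\
\to H^2(Q;\RR\oplus\Lambda^\vee)\to\prod_\sigma H^2(Q_\sigma;\ZZ)\ .
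\end{multline}

Section~\ref{ss:knop} states the results of Knop on which we rely.
In~\ref{ss:folding} and~\ref{ss:normal} we fold his symplectic models
and show that this produces all local forms.
Templates are defined in Section~\ref{ss:orbit}. For nonabelian $G$ a
fold can pass through a vertex of $P$ and hide part of the tangent cone
there, so we have to prove that the hidden part can be recovered.
In~\ref{ss:aut} we compute the sheaf of automorphisms across the fold.
Classifying by means of this sheaf is the method of~\cite{LT,Kn1}, and
the way we resolve it is adapted from the vanishing theorems
of~\cite{Kn1,Kn2}.

Section~\ref{sec:class} deals with existence. A priori there is an
obstruction to gluing the local forms over a given template.
In~\cite{Kn1} it lies in a group which vanishes by convexity, whereas
in the related setting of Mol~\cite{Mol} it can be nonzero.
We show that here it always vanishes, by making all local models rigid
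in a coherent way. The tool is conjugation by a Chevalley involution,
an operation familiar from the study of real forms~\cite{OS,AC}.
For nonabelian groups and nonconvex manifolds the resulting
classification appears to be new even when the fold is empty.

Section~\ref{sec:origami} returns to compact origami manifolds.
Their templates consist of polytopes glued along facets, and $\cH(Q)$
is a finite group computed from the gluing graph.
For a torus this group is zero and we recover the theorem
of~\cite{CGP}. For $SO(3)\times S^1$ we exhibit two oriented origami
manifolds with the same template and different Betti numbers.

\section{Folded Models}

\subsection{Multiplicity free actions}\label{ss:knop}

Fix a maximal torus $T\subset G$, a closed Weyl chamber $\ft^*_+$ and
an invariant inner product $(\cdot,\cdot)$ on $\fg^*$.

A closed 2-form $\omega$ on $M^{2n}$ is \emph{folded symplectic} if
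$\omega^n$ is transverse to the zero section and the pullback
$\omega_Z$ of $\omega$ to the \emph{fold} $Z=\{\omega^n=0\}$ has rank
$2n-2$. The line field $\ker\omega_Z$ is the \emph{null foliation}.
We allow $Z=\emptyset$. A $G$-action preserving $\omega$ is
\emph{hamiltonian} if it comes with an equivariant map
$\mu:M\to\fg^*$ such that $d\langle\mu,X\rangle=\imath_{X^\#}\omega$.
We write $\psi(x)$ for the point of $\ft^*_+$ on the coadjoint orbit of
$\mu(x)$. An \emph{isomorphism} is an equivariant diffeomorphism
preserving $\omega$ and $\mu$.

\begin{definition}
A connected hamiltonian folded symplectic $G$-manifold is
\emph{multiplicity free} if the invariant smooth functions on
$M\smallsetminus Z$ Poisson commute.
\end{definition}

For a connected symplectic manifold this is equivalent to
$\dim M/G=\dim\psi(M)$, and it holds as soon as it holds on a nonempty
invariant open set; see~\cite{GS1,LMTW}.

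By a \emph{model} we mean a multiplicity free symplectic manifold $N$
such that $P=\psi(N)$ is convex and $\psi:N\to P$ is proper.
The following facts are in~\cite[\S2]{Kn1}.
A multiplicity free symplectic manifold is a model if it is compact,
and in any case each of its orbits has arbitrarily small neighborhoods
which are models. For a model, $P$ is locally polyhedral and $\psi$
induces a homeomorphism $N/G\to P$. Let $\fa$ be the affine span of
$P$ and $P^\circ$ the interior of $P$ in $\fa$. The centralizer $L$ of
$\fa$ acts on the symplectic submanifold $\Sigma=\mu^{-1}(P^\circ)$
through a torus $A$, which is a quotient of $T$. The map
$\Sigma\to P^\circ$ is a principal $A$-bundle with lagrangian fibers,
and $G\times_L\Sigma$ is open and dense in $N$.

The character lattice $\Lambda\subset\ft^*$ of $A$ spans the vector
space parallel to $\fa$. We write $A=\Lie A/\Lambda^\vee$; the
differential of a function on $\fa$ takes values in $\Lie A$.
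We call $(\fa,\Lambda)$ the \emph{type} of $N$. It can be read off from
any nonempty invariant open subset.

\begin{definition}
A convex, locally polyhedral set $P\subset\ft^*_+$ with affine span
$\fa$ is \emph{spherical} for $\Lambda$ if, for every $a\in P$, the
complexification of the stabilizer $G_a$ has a smooth affine spherical
variety whose weight monoid generates the group $\Lambda$ and the
tangent cone $C_a$ of $P$ at $a$.
\end{definition}

\begin{theorem}[{\cite[Theorem 11.2]{Kn1}}]\label{thm:K1}
The map $N\mapsto P$ is a bijection from isomorphism classes of models
of type $(\fa,\Lambda)$ to spherical sets.
\end{theorem}

An automorphism of $N$ preserves $\Sigma$ and commutes with $A$.
It therefore acts on $\Sigma$ by a map $P^\circ\to A$, which determines
it and with which we identify it. In particular, automorphisms commute.

\begin{theorem}[{\cite[Theorems 4.1 and 9.2]{Kn1}; see also~\cite{Kn2}}]
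\label{thm:K2}
Let $N$ be a model. To each $a\in P$ is attached a finite, possibly
empty, root system in $\Lambda$ with coroots in $\Lambda^\vee$.
Its Weyl group $W_a$, its set of simple roots $S_a$ and the group
\[
D_a=\{z\in A\mid\sigma(z)=1\text{ for all }\sigma\in S_a\}
\]
have the following properties.
\begin{itemize}
\item[(a)] For $\sigma\in S_a$, the function $(\sigma,\cdot)$ is zero
at $a$ and nonnegative on $P$, and the reflection in $\sigma$ agrees on
$\fa$ with an element of the Weyl group of $G$. For $b\in P$ near $a$,
\[
S_b=\{\sigma\in S_a\mid(\sigma,b)=0\}\ .
\]
\item[(b)] The germs over $a$ of invariant smooth functions on $N$ are
the $f\circ\psi$, with $f$ the germ at $a$ of a $W_a$-invariant smooth
function on $\fa$.
\item[(c)] The germs over $a$ of automorphisms of $N$ are the maps
$b\mapsto z\exp(df_b)$, with $z\in D_a$ and $f$ as in~{\rm(b)}.
\end{itemize}
\end{theorem}

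Knop states (c) in terms of smooth Weyl-equivariant maps $\varphi$ to
$A$ with lagrangian graph and $\varphi(b)\in D_b$ for all $b$. Taking
$z=\varphi(a)$ gives the form above. Since $df_a\in\Lie D_a$, the
constant automorphism germs are exactly the elements of $D_a$.
Thus the germ of $N$ determines $W_a$ and the lattice spanned by $S_a$,
hence $S_a$ itself. By Theorem~\ref{thm:K1}, the set $S_a$ depends only
on $\Lambda$ and the germ of $P$ at $a$.

We write $C^\infty_W(P)$ for the functions on $P$ which are everywhere
locally as in (b), and identify them with the invariant smooth
functions on $N$. Let $I_a\subset D_a$ be the subtorus whose Lie
algebra is spanned by the rational cone
\[
\{\xi\in\Lie D_a\mid\xi\ge0\text{ on }C_a\}\ .
\]
For a toric manifold, $I_a$ is the stabilizer of the points over $a$.

\begin{lemma}\label{lem:I}
Let $O=\psi^{-1}(a)$.
\begin{itemize}
\item[(a)] An element $z\in D_a$ fixes a point of $O$ if and only if
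$z\in I_a$.
\item[(b)] A function $h\in C^\infty_W(P)$, viewed on $N$, is critical
along $O$ if and only if $dh_a\in\Lie I_a$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The compact group $D_a$ acts near $O$, and its identity component
is generated by the $W_a$-invariant affine functions. The elements
which fix one point of $O$ fix all of $O$, and they form a closed
subgroup $I'$. A hamiltonian flow fixes the minima of its hamiltonian,
so $I_a\subset I'$.

For the converse we pass to the symplectic cross-section at $a$, and so
assume that $G$ fixes $a$. Let $x\in O$ have stabilizer $H$ and
symplectic slice $V$. Give $V$ a compatible hermitian structure
invariant under $H\times I'$. Near the isotropic orbit $O$, the
manifold $N$ is $G\times_H((\fg/\fh)^*\times V)$; see~\cite{GS2}.
Hence the group $U$ of $H$-linear unitary maps of $V$ acts faithfully
by automorphisms. It is therefore abelian, so it is a product of
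circles, each generated by a multiple of the squared norm on a summand
of $V$. Such a function has a minimum at $a$, and it is affine on $P$
because its flow is periodic. Thus $U\subset I_a$.

Any $z\in I'$ acts on $V$ as some $u\in U$. Then $u^{-1}z$ acts
trivially on $T_xO$ and on $V=(T_xO)^\omega/T_xO$, hence unipotently on
$T_xN$. As it lies in the compact group $I'$, it is the identity.

(b) The function $h$ differs from its affine part at $a$ by
$O(|b-a|^2)$, and $\psi$ is locally Lipschitz. So we may replace $h$ by
its affine part, which generates $\exp(\RR\,dh_a)$, and apply (a).
\end{proof}

\subsection{Folding a model}\label{ss:folding}

\begin{definition}
A \emph{defining function} on a spherical set $P$ is an
$h\in C^\infty_W(P)$ such that $dh_a\notin\Lie I_a$ at each zero $a$
of $h$. A \emph{label} for $h$ is an element $g\in A$ of order two such
that $g\in D_a$ for all $a\in P$, and $g\notin I_a$ whenever $h(a)=0$.
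\end{definition}

By Lemma~\ref{lem:I}, these conditions say that $0$ is a regular value
of $h$ on $N$, and that $g$ is an involution of $N$ with no fixed point
on $h^{-1}(0)$. Hence
\[
N^h=\{(x,t)\in N\times\RR\mid h(x)=t^2\}\ ,
\]
with the form and moment map pulled back from $N$, is a hamiltonian
folded symplectic manifold with fold $\{t=0\}$, and the involution
$\tau(x,t)=(gx,-t)$ acts freely on it.

We obtain three kinds of \emph{basic manifolds} $M$. Each comes with a
local isomorphism $\pr:M\smallsetminus Z\to N$:
\[
\begin{array}{llll}
&M&M/G&\pr\\[.5ex]
\text{(I)}&N&P&x\mapsto x\\
\text{(II)}&N^h&\{(b,t)\in P\times\RR\mid h(b)=t^2\}&(x,t)\mapsto x\\
\text{(III)}&N^h/\tau&\{b\in P\mid h(b)\ge0\}&[x,t]\mapsto x,\ t>0.
\end{array}
\]

\begin{example}\label{ex:labels}
Let $G$ be an $n$-torus, $N=T^*G$ and $h(b)=1-|b|^2$, so that
$N^h=G\times S^n$. Each of the $2^n-1$ elements $g$ of order two is a
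label. The quotients $N^h/\tau$ have the same orbit space and the same
map from it to $\fg^*$. No two are isomorphic, since the stabilizer on
the fold is $\{1,g\}$.
\end{example}

\begin{example}\label{ex:su3}
Let $G=SU(3)$ and $N=T^*S^5$, so that $P$ is the whole Weyl chamber.
The circle of unit scalars acts freely on $N$ and commutes with $G$.
Its homogeneous moment map $h$ is therefore a defining function.
In terms of fundamental weights, $h(b_1\varpi_1+b_2\varpi_2)$ is
proportional to $b_1-b_2$. So the fold of $N^h$ passes over the vertex
of $P$, and $\psi(N^h)$ is only half of the chamber.
\end{example}

\begin{lemma}\label{lem:collar}
A zero $a$ of a defining function $h$ has arbitrarily small
neighborhoods in $P$ of the form $Y\times(-\e,\e)$, in which $h$ is the
second coordinate and $P^\circ$ is $Y^\circ\times(-\e,\e)$ for a
connected, dense, open subset $Y^\circ\subset Y$.
\end{lemma}

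\begin{proof}
Take a small connected invariant neighborhood of $\psi^{-1}(a)$ in the
hypersurface $h^{-1}(0)\subset N$, and let $Y$ be its orbit space.
The flow of an invariant vector field $w$ with $dh(w)=1$ gives the
product structure. By invariance of domain, $P^\circ$ consists of the
points of $P$ with a euclidean neighborhood, and this property does not
depend on the second coordinate. Finally, since $P$ is convex,
$P^\circ$ meets each connected open subset of $P$ in a connected dense
set.
\end{proof}

\subsection{Normal form}\label{ss:normal}

We need the folded Moser trick of~\cite[Theorem 1]{CGW} with
parameters. Let $Z^{2n-1}$ be a $G$-manifold with a closed invariant
2-form $\omega_Z$ of maximal rank, let $O\subset Z$ be an orbit, and
let $p$ and $t$ be the two projections of $Z\times\RR$. Since
\[
(p^*\omega_Z+t\eta)^n=nt\,\eta\wedge p^*\omega_Z^{n-1}+O(t^2)\ ,
\]
a closed form $p^*\omega_Z+t\eta$ folds along $t=0$ exactly when
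$\eta(\partial_t,v)\ne0$ there for all nonzero $v\in\ker\omega_Z$.

\begin{lemma}\label{lem:moser}
Let $\omega_i=p^*\omega_Z+t\eta_i$, $i=0,1$, be invariant folded
symplectic forms near $O\times\{0\}$ for which the numbers
$\eta_i(\partial_t,v)$ have the same sign. Then near $O\times\{0\}$
there is an equivariant diffeomorphism $\rho$, equal to the identity on
$Z$, with $\rho^*\omega_1=\omega_0$. It depends smoothly on parameters,
is the identity if $\omega_0=\omega_1$, and commutes with any map
$(z,t)\mapsto(gz,-t)$ preserving both forms.
\end{lemma}

\begin{proof}
The forms $\omega_u=(1-u)\omega_0+u\omega_1$, $0\le u\le1$, satisfy
$\omega_u^n=t\,\Omega_u$ with $\Omega_u$ a volume form near
$O\times\{0\}$. The primitive
$\beta=\int_0^t\imath_{\partial_t}(\omega_1-\omega_0)\,dt$ of
$\omega_1-\omega_0$ is divisible by $t^2$. The equation
$\imath_{X_u}\omega_u=-\beta$ is equivalent to
$\imath_{X_u}\Omega_u=-nt^{-1}\beta\wedge\omega_u^{n-1}$, so it has a
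unique smooth solution, which vanishes on $Z$. The time-one map of
$X_u$ has all the stated properties.
\end{proof}

\begin{proposition}\label{prop:normal}
Every orbit $O$ of a multiplicity free folded symplectic manifold $M$
has a neighborhood isomorphic to a basic manifold. The type of the
underlying model is the same for all orbits.
\end{proposition}

\begin{proof}
We may assume that $O\subset Z$, and shrink $Z$ to an invariant tubular
neighborhood of $O$. Let $\widetilde Z\to Z$ be the double cover of
coorientations, with deck involution $g$. Choose an invariant tubular
neighborhood of $Z$ whose fibers are tangent to $\ker\omega$ along $Z$.
It is the quotient of $\widetilde Z\times(-\delta,\delta)$ by
$\tau(z,t)=(gz,-t)$, and $\omega$ lifts to a form $p^*\omega_Z+t\eta$.

Let $\alpha$ be the pullback of $\frac12\imath_{\partial_t}\eta$ to
$\widetilde Z$. It is invariant under $G$ and $g$. By
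Lemma~\ref{lem:moser} we may assume that the lifted form is
$p^*\omega_Z+d(t^2p^*\alpha)$. This is the pullback under $h=t^2$ of
the form $p^*\omega_Z+d(h\,p^*\alpha)$ on
$N=\widetilde Z\times(-\e,\e)$, where $h$ is the second coordinate.
The latter form is symplectic near the preimage of $O$, and has the
moment map $\langle\mu\circ p,X\rangle-h\,\alpha(X^\#)$.
Each component of $N$ is multiplicity free, because it is so where
$h>0$.

If $\widetilde Z$ has two components, we keep one and shrink $N$ to a
model. A neighborhood of $O$ is then $N^h$.
Otherwise the preimage of $O$ is a single orbit. Near it $g$ preserves
$\psi$, and so preserves every orbit. Thus we can shrink $N$ to a model
of which $g$ is an automorphism without fixed points. A continuous map
$P^\circ\to A$ of order two is constant, so $g$ is a label by
Lemma~\ref{lem:I}. A neighborhood of $O$ is then $N^h/\tau$.

The type can be read off from $M\smallsetminus Z$, so it is locally
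constant on the connected manifold $M$.
\end{proof}

\section{Templates}

\subsection{Orbit spaces}\label{ss:orbit}

From now on we fix a type $(\fa,\Lambda)$. The orbit space of a basic
manifold has a map $\Psi$ to $\fa$ induced by $\psi$. We also give it a
function $\gamma$ with values in $A$, equal to $g$ on the set $\{h=0\}$
in case (III) and to $1$ in all other instances. With these two maps we
call it a \emph{basic template}. It is described in terms of $P$, $h$
and $g$ alone.

\begin{definition}\label{def:template}
A \emph{template} of type $(\fa,\Lambda)$ is a nonempty, connected,
second countable Hausdorff space $Q$ with maps $\Psi:Q\to\fa$ and
$\gamma:Q\to A$, such that each point has a neighborhood homeomorphic
to an open subset of a basic template by a map preserving $\Psi$ and
$\gamma$. Such maps are called \emph{charts}.
An \emph{isomorphism} of templates is a homeomorphism between templates
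of the same type which preserves $\Psi$ and $\gamma$.
\end{definition}

A point of $Q$ is a \emph{two-sided fold point} if $\Psi$ is not
injective in any neighborhood of it, and a \emph{one-sided fold point}
if $\gamma\ne1$ there.

By Proposition~\ref{prop:normal}, the orbit space of any multiplicity
free folded symplectic manifold is a template. The function $\gamma$
does not depend on the normal form. Indeed, it differs from $1$ exactly
at the orbits along which $Z$ is not coorientable. Over a dense open
set of those orbits, by Lemma~\ref{lem:collar}, $A$ acts freely on the
part of $\widetilde Z$ lying over $\ft^*_+$, and $\gamma$ is the
element which acts as the deck involution.

A \emph{manifold over $Q$} is a multiplicity free folded symplectic
manifold $M$ together with an isomorphism $M/G\to Q$. Isomorphisms
\emph{over $Q$} are those which induce the identity of $Q$.

The next lemma shows that the part of $P$ hidden by a fold, as in
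Example~\ref{ex:su3}, is determined by the visible part.

\begin{lemma}\label{lem:oneside}
Let $h_i$ be a defining function on a spherical set $P_i$, $i=1,2$,
and let $a$ be a common zero. If the sets $\{h_1>0\}$ and $\{h_2>0\}$
agree near $a$, then so do $P_1$ and $P_2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:K1}, the models $N_1$ and $N_2$ are locally
isomorphic over $\{h_i>0\}$ near $a$. Passing to cross-sections, we may
assume that $G$ fixes $a$, so that the orbits $O_i\subset N_i$ over $a$
are isotropic.

Call the \emph{datum} of a point $x$ the conjugacy class of the pair
formed by $G_x$ and its symplectic representation $T_xN_i$.
The datum is constant along paths of points with the same stabilizer.
Consequently, in an invariant tube around $O_i$ every stabilizer is
conjugate to a subgroup of the stabilizer of a point of $O_i$, and when
it is conjugate to that whole group the datum is that of $O_i$.

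Flowing from $O_1$ along an invariant gradient of $h_1$, we find the
datum of $O_1$ over points of $\{h_1>0\}$ arbitrarily close to $a$.
So it occurs in the tube around $O_2$. The same is true with $1$ and
$2$ exchanged. Hence $O_1$ and $O_2$ have conjugate stabilizers, and
therefore the same datum.

Choose $x_i\in O_i$ with the same stabilizer $H$ and isomorphic tangent
spaces. As unitary representations,
$T_{x_i}N_i\cong V_i\oplus((\fg/\fh)\otimes\CC)$, where $V_i$ is the
symplectic slice. So $V_1\cong V_2$. By the equivariant isotropic
embedding theorem~\cite{GS2}, the orbits $O_1$ and $O_2$ have
isomorphic neighborhoods. The images of these are neighborhoods of $a$
in $P_1$ and $P_2$.
\end{proof}

\begin{proposition}\label{prop:transition}
Let $M_1$, $M_2$ be the basic manifolds of two charts at $q\in Q$,
built from models $N_1$, $N_2$, and let $a=\Psi(q)$.
Then $P_1$ and $P_2$ agree near $a$. For each germ over $a$ of an
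isomorphism $\kappa:N_1\to N_2$ there is a germ at $q$ of an
isomorphism $\widehat\kappa:M_1\to M_2$ over $Q$ with
$\pr\circ\,\widehat\kappa=\kappa\circ\pr$.

In particular, any two manifolds over $Q$ are locally isomorphic over
$Q$.
\end{proposition}

\begin{proof}
This is clear unless $q$ is a fold point. In that case the two charts
are of the same kind. The germ of $\{h_i>0\}$ at $a$ is the image under
$\Psi$ of the germ at $q$ of the complement of the fold points.
So Lemma~\ref{lem:oneside} applies.

The functions $h_1$ and $h_2\circ\kappa$ are submersions near the orbit
over $a$ and are positive on the same set. Hence
$h_2\circ\kappa=u^2h_1$ with $u$ smooth, invariant and positive, and
$(x,t)\mapsto(\kappa(x),\pm u(x)t)$ are isomorphisms
$N_1^{h_1}\to N_2^{h_2}$. By Lemma~\ref{lem:collar} we may assume that
$\{h_1>0\}$ is connected. In case (II) the change of charts then either
preserves or exchanges the two sheets, and we choose the sign
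accordingly. In case (III) we choose the plus sign; the map descends
because $\kappa$ commutes with $g=\gamma(q)$.

The last assertion follows from Proposition~\ref{prop:normal} and
Theorem~\ref{thm:K1}.
\end{proof}

We may therefore define $S_q$ and $D_q$ as $S_a$ and $D_a$ in any
chart. By Theorem~\ref{thm:K2}(a), the sets
\[
Q_\sigma=\{q\in Q\mid\sigma\in S_q\}\ ,\qquad\sigma\in\Lambda\ ,
\]
form a locally finite family of closed sets. Let $\cS$ be the direct
sum of the constant sheaves $\ZZ$ on the $Q_\sigma$, viewed as a sheaf
on $Q$. Its stalk at $q$ is $\ZZ^{S_q}$. We map the constant sheaf
$\RR\oplus\Lambda^\vee$ to $\cS$ by
$(r,\xi)\mapsto(\langle\sigma,\xi\rangle)_\sigma$.

\begin{definition}
The group $\cH(Q)$ is the hypercohomology
\[
\cH(Q)=\HH^2\big(Q;\ \RR\oplus\Lambda^\vee\to\cS\big)\ ,
\]
where the two sheaves are placed in degrees $0$ and $1$.
\end{definition}

The long exact sequence of this two-term complex gives~\eqref{eq:les}.
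All cohomology groups there are sheaf cohomology groups.

\subsection{Automorphisms}\label{ss:aut}

Let $M$ be a manifold over $Q$ and $\cA$ the sheaf of its automorphisms
over $Q$. Let $\cC$ be the sheaf on $Q$ of invariant smooth functions
$F$ on $M$ for which $dF=\imath_{X_F}\omega$ with $X_F$ a smooth vector
field. This is a sheaf of rings, and it contains the inverses of its
nowhere zero sections. In a chart it contains $C^\infty_W(P)$, because
the flows of these functions preserve $h$ and commute with $g$.
So $\cC$ has partitions of unity, and its higher cohomology vanishes.

Let $Q^\circ$ be the set of points with $\gamma=1$ which lie over
$P^\circ$ in a chart. By Lemma~\ref{lem:collar}, $Q^\circ$ is open and
dense, and each point of $Q$ has arbitrarily small neighborhoods
meeting $Q^\circ$ in a connected set. The part of $\mu^{-1}(\ft^*_+)$
over $Q^\circ$ is a principal $A$-bundle over a smooth manifold, also
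at two-sided fold points. As before, sections of $\cA$ are determined
by smooth maps from $Q^\circ$ to $A$, so $\cA$ is abelian.

For $F$ in $\cC$, the field $X_F$ annihilates $\mu$ and all invariant
functions. It is thus tangent to the orbits, and has a time-one map
$\exp F$ in $\cA$. On the principal bundle, $X_F$ is given by a smooth
map $\xi_F$ from $Q^\circ$ to $\Lie A$, and
\begin{equation}\label{eq:xi}
dF=\langle d\Psi,\xi_F\rangle\ ,\qquad\exp F=\exp\circ\,\xi_F\ .
\end{equation}
If $\exp F=1$, then $\xi_F$ is locally constant with values in
$\Lambda^\vee$. By the connectedness property of $Q^\circ$, near any
point of $Q$ the function $F$ is then an affine function of $\Psi$ with
differential in $\Lambda^\vee$. We fix an origin in $\fa$ and identify
the sheaf of such functions with $\RR\oplus\Lambda^\vee$.

\begin{proposition}\label{prop:aut}
For every $q\in Q$ we have $\cA_q=D_q\cdot\exp\cC_q$. The constant maps
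in $\cA_q$ are exactly the elements of $D_q$.
\end{proposition}

\begin{proof}
Off the fold this is Theorem~\ref{thm:K2}. At a fold point $q$ over $a$
it is clear that $D_q\cdot\exp\cC_q\subset\cA_q$. Let
$\varphi\in\cA_q$.

Suppose first that $M=N^h$, and identify $Z$ with
$h^{-1}(0)\subset N$. By the equivariant form of the coisotropic
neighborhood theorem~\cite{Go}, the map $\varphi|_Z$ extends to an
equivariant symplectomorphism of $N$ near the orbit over $a$.
The extension preserves $\mu$, since it does so on $Z$. By
Theorem~\ref{thm:K2} it equals $z\exp(df)$ with $z\in D_a$.
If $\varphi$ is a constant $z'$, then $z'=z\exp(df_b)$ at the zeros
$b\in P^\circ$ of $h$. These accumulate at $a$ by
Lemma~\ref{lem:collar}, so $z'\in D_a$. This proves the second
assertion.

For the first, we divide $\varphi$ by the lift of $z\exp(df)$ to $N^h$
and so assume that $\varphi$ is the identity on $Z$. An invariant
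collar in $N$ identifies $N^h$ locally with $Z\times(-\delta,\delta)$,
in such a way that $\partial_t\in\ker\omega$ along $Z$. As $\varphi$
preserves orbits, it has the form $\varphi(x,t)=(k(x,t),t)$ with
$k(x,0)=x$. Put
\[
\varphi_\lambda(x,t)=(k(x,\lambda t),t)\ ,\qquad0\le\lambda\le1\ .
\]
These are equivariant diffeomorphisms fixing $Z$ pointwise. Along $Z$,
the vector
$d\varphi_\lambda(\partial_t)
=(1-\lambda)\partial_t+\lambda\,d\varphi(\partial_t)$
lies in $\ker\omega$. Hence
$\varphi_\lambda^*\omega=p^*\omega_Z+t\eta_\lambda$. These forms are
folded, so the sign of $\eta_\lambda(\partial_t,v)$ is independent of
$\lambda$. Lemma~\ref{lem:moser} gives a smooth family $\rho_\lambda$
with $\rho_\lambda^*\varphi_\lambda^*\omega=\omega$ and
$\rho_0=\rho_1=\mathrm{id}$.

The maps $\chi_\lambda=\varphi_\lambda\circ\rho_\lambda$ are
equivariant, preserve $\omega$ and fix $Z$ pointwise. So they preserve
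$\mu$, hence $t^2$, and by continuity in $\lambda$ also $t$. They
therefore form a smooth path of automorphisms over $Q$ from the
identity to $\varphi$. Its generating vector field $Y_\lambda$ is
invariant, preserves $\omega$ and vanishes on $Z$. Integrating in the
$t$-direction gives invariant functions $F_\lambda$ with
$dF_\lambda=\imath_{Y_\lambda}\omega$. Then
$F=\int_0^1F_\lambda\,d\lambda$ lies in $\cC_q$, and since $A$ is
abelian,~\eqref{eq:xi} shows that $\varphi=\exp F$.

Suppose now that $M=N^h/\tau$. Since $N^h$ is the orientation cover of
$M$, the germ $\varphi$ has a lift $\widetilde\varphi$ which preserves
the sign of $t$ and commutes with $\tau$. If $\varphi$ is constant, so
is $\widetilde\varphi$, and the second assertion follows from the
previous case. In general, write $\widetilde\varphi=z\exp F$ on $N^h$.
This map commutes with $\tau$ and with the automorphism $g$, hence with
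$r(x,t)=(x,-t)$. Therefore $\exp(F\circ r-F)=1$, and $F\circ r-F$ is an
affine function of $\Psi$. It is then both even and odd in $t$, so it
vanishes. Thus $F$ is $\tau$-invariant and descends to an element of
$\cC_q$.
\end{proof}

It follows that an affine function $\ell$ of $\Psi$ belongs to $\cC_q$
if and only if $\langle\sigma,d\ell\rangle=0$ for all $\sigma\in S_q$.
Indeed, this condition is sufficient by Theorem~\ref{thm:K2}(b), and it
is necessary because the flow of $\ell$ consists of constant
automorphisms. Let $\cN$ be the sheaf of functions on $Q$ with stalks
\[
\cN_q=\cC_q+\{\ell\text{ affine}\mid
\langle\sigma,d\ell\rangle\in\ZZ\text{ for all }\sigma\in S_q\}\ .
\]
Since $S_q$ is linearly independent, the map
$F+\ell\mapsto(\langle\sigma,d\ell\rangle)_\sigma$ gives an exact
sequence
\begin{equation}\label{eq:seq1}
0\to\cC\to\cN\to\cS\to0\ .
\end{equation}
Over $Q^\circ$ there are no roots and $\cN=\cC$. So the formula
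$\exp(F+\ell)=\exp(F)\exp(d\ell)$ extends $\exp$ unambiguously to
$\cN$, and its kernel is computed on $Q^\circ$ as above.
Proposition~\ref{prop:aut} now gives a second exact sequence
\begin{equation}\label{eq:seq2}
0\to\RR\oplus\Lambda^\vee\to\cN\to\cA\to0\ .
\end{equation}

\begin{corollary}\label{cor:H1}
There is a natural isomorphism $H^1(Q;\cA)\cong\cH(Q)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:seq2}, the left side is
$\HH^2(Q;\RR\oplus\Lambda^\vee\to\cN)$. By~\eqref{eq:seq1} and the
vanishing of $H^1(Q;\cC)$ and $H^2(Q;\cC)$, we may replace $\cN$ by
$\cS$.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Framings}\label{ss:framings}

\begin{definition}
A \emph{framing} of a model $N$ is a smooth lagrangian section $s$ of
$\Sigma\to P^\circ$. No condition is imposed on $s$ near the boundary
of $P$.
\end{definition}

Framings exist because $P^\circ$ is convex. An automorphism which
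preserves a framing is the identity, so an isomorphism between framed
models is unique if it exists.

Let $E$ be the set of pairs $e=(a,[P])$, where $P$ is spherical,
$a\in P$ and $[P]$ is the germ of $P$ at $a$. We give $E$ the topology
in which every map $P\to E$, $b\mapsto(b,[P])$, is an open embedding.
It need not be Hausdorff. Let $\cT_e$ be the set of isomorphism classes
of germs over $a$ of framed models whose moment image has the germ
$[P]$. A framed model with image $P$ represents an element of $\cT_e$
for each $e$ in $P\subset E$.

\begin{theorem}\label{thm:framing}
One can choose $\theta_e\in\cT_e$ for all $e\in E$ in such a way that
any framed model representing $\theta_e$ also represents $\theta_{e'}$
for all $e'$ near $e$.
\end{theorem}

\begin{proof}
We first reduce the choice to a choice of signs, one for each root, and
then show that the signs can be chosen continuously.

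\emph{Step 1.}
Fix $e=(a,[P])$ and a model $N$ over $P$. Write $S_e$, $\cC_e$, $\cN_e$
for the objects of Section~\ref{ss:aut} at the point $a$ of the
template $P$. Let $\cE_e$ be the vector space of germs at $a$ of smooth
functions on $P^\circ$. Over a convex set, any two framings differ by
$\exp(dF)$ for a smooth function $F$. By Theorem~\ref{thm:K1}, the
group $\cE_e$ therefore acts transitively on $\cT_e$.
By~\eqref{eq:seq2} the stabilizer is $\cN_e$. So $\cT_e$ is a principal
homogeneous space for the divisible group $\cE_e/\cN_e$.

By~\eqref{eq:seq1}, the elements of order at most two in this group
form the subgroup
\[
\tfrac12\cN_e/\cN_e\cong\{\pm1\}^{S_e}\ .
\]
Explicitly, a family of signs $(\epsilon_\sigma)$ acts by multiplying
the framing by any constant $z\in A$ with
$\sigma(z)=\epsilon_\sigma$ for all $\sigma\in S_e$.

\emph{Step 2.}
Fix a Chevalley involution of $G$, that is, an involutive automorphism
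$\iota$ which restricts to inversion on $T$. The \emph{conjugate}
$\overline N$ of $N$ is the same manifold with the form $-\omega$, the
action twisted by $\iota$, and the moment map $-\iota^*\mu$.
The map $-\iota^*$ permutes the coadjoint orbits and is the identity on
$\ft^*$. Hence $\overline N$ has the same $\psi$, the same $\Sigma$,
the same type and the same framings as $N$, while the action of $A$ on
$\Sigma$ is inverted.

Conjugation thus induces an involution $x\mapsto\overline x$ of $\cT_e$
such that $\overline{F+x}=-F+\overline x$ for $F\in\cE_e$.
If $\overline x=F+x$, then $\frac12F+x$ is fixed. So the fixed point
set $\cR_e$ is nonempty, and it is a principal homogeneous space for
$\{\pm1\}^{S_e}$. For $\sigma\in S_e$, let $\cR_e^\sigma$ be its
quotient by all the factors other than the one indexed by $\sigma$.
This set has two elements, and
\[
\cR_e=\prod_{\sigma\in S_e}\cR^\sigma_e\ .
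\]

A framed model representing $x\in\cR_e$ is isomorphic to its conjugate
over a neighborhood of $a$. So it represents an element
$x_{e'}\in\cR_{e'}$ for each $e'$ near $e$, and the germ of this family
depends only on $x$. By the explicit description in Step~1, the map
$x\mapsto x_{e'}$ is equivariant for the projection
$\{\pm1\}^{S_e}\to\{\pm1\}^{S_{e'}}$. These families are therefore the
local sections of a double cover $\cR^\sigma$ of
\[
E_\sigma=\{e\in E\mid\sigma\in S_e\}\ ,
\]
with fibers $\cR^\sigma_e$. It is enough to find a continuous section
$r_\sigma$ of each $\cR^\sigma$. For then
$\theta_e=(r_\sigma(e))_{\sigma\in S_e}$ has the required property,
since $S_e$ is finite and contains $S_{e'}$ for $e'$ near $e$.

\emph{Step 3.}
By Theorem~\ref{thm:K2}(a), near a point $e=(a,[P])$ the space
$E_\sigma$ is the convex set $P\cap\sigma^\perp$. Call $e$
\emph{generic} if $a$ lies in the relative interior of this set.
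We claim that $\cR^\sigma$ has a section over the open set of generic
points.

Let $e$ be generic and put $\Delta=a+C_a$. Then
$\Pi=\Delta\cap\sigma^\perp$ is an affine subspace, and $\Delta$ is
invariant under translations along $\Pi$. Let $U_\Delta$ be the
interior of $\Pi\cap\ft^*_+$ in $\Pi$. This is a relatively open convex
set containing $a$, so it lies in a single open face of $\ft^*_+$.
For $b\in U_\Delta$, translation by $b-a$ carries a small neighborhood
of $a$ in $\Delta$ to a neighborhood of $b$ in $\Delta$, preserving
tangent cones and keeping each point in its face of $\ft^*_+$. It thus
preserves sphericality, and $(b,[\Delta])\in E$.

This embeds $U_\Delta$ in $E$. Since $U_\Delta\subset\sigma^\perp$,
Theorem~\ref{thm:K2}(a) shows that $U_\Delta\cap E_\sigma$ is open and
closed in $U_\Delta$. It contains $e$, so $U_\Delta\subset E_\sigma$.
The local description of $E_\sigma$ now shows that $U_\Delta$ is open
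in $E_\sigma$ and consists of generic points. Each of these points
determines $\Delta$. Hence the generic points form a disjoint union of
open sets $U_\Delta$, each homeomorphic to a convex set, and the claim
follows.

Finally, each point of $E_\sigma$ has a convex neighborhood over which
$\cR^\sigma$ is trivial. The generic points of this neighborhood form
its relative interior, which is connected and dense. So a section over
the generic points extends uniquely to a continuous section over
$E_\sigma$.
\end{proof}

We fix such a family $\theta$ once and for all, for each type.

\subsection{The classification theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group.
\begin{itemize}
\item[(a)] For every template $Q$ there is a bijection $M\mapsto c(M)$
from the set of manifolds over $Q$, up to isomorphism over $Q$, onto
$\cH(Q)$. In particular, every template occurs.
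\item[(b)] The map $M\mapsto(M/G,c(M))$ is a bijection from isomorphism
classes of multiplicity free folded symplectic $G$-manifolds to
isomorphism classes of pairs $(Q,c)$, where $Q$ is a template of any
type and $c\in\cH(Q)$.
\end{itemize}
\end{theorem}

\begin{proof}
We first build one manifold $M_Q$ over $Q$. Consider all charts whose
spherical set $P$ carries a framed model representing $\theta$ at every
point. By Theorem~\ref{thm:framing}, their domains $U_i$ cover $Q$.
Let $M_i$ be the part over $U_i$ of the corresponding basic manifold.
The framing lifts through $\pr$ to a section $s_i$ of $M_i\to U_i$ over
the points of $Q^\circ\cap U_i$ which are not fold points.

Let $q\in U_i\cap U_j$. By Proposition~\ref{prop:transition} the two
charts assign to $q$ the same point of $E$, so their framed models have
isomorphic germs there. The same proposition then gives an isomorphism
$M_i\to M_j$ over a neighborhood of $q$ which takes $s_i$ to $s_j$.
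There is only one such isomorphism, because the $G$-orbits through
$s_i$ are dense. Hence these isomorphisms fit together over
$U_i\cap U_j$ and satisfy the cocycle condition. Gluing the $M_i$ gives
$M_Q$. It is Hausdorff, second countable and connected because $Q$ is.

Now let $M$ be any manifold over $Q$. By
Proposition~\ref{prop:transition} it is locally isomorphic to $M_Q$.
Its transition functions define a class in $H^1(Q;\cA)$, where $\cA$ is
the automorphism sheaf of $M_Q$. This class determines $M$ up to
isomorphism over $Q$, and every class is obtained by regluing $M_Q$
with a cocycle. We let $c(M)\in\cH(Q)$ be its image under
Corollary~\ref{cor:H1}. This proves (a).

An isomorphism of templates $Q\to Q'$ takes charts to charts, and so
lifts to an isomorphism $M_Q\to M_{Q'}$. Thus $c$ is natural in $Q$.
Since an isomorphism of manifolds induces an isomorphism of their
templates, (b) follows from (a).
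\end{proof}

A folded symplectic manifold is \emph{toric} if it is connected and has
an effective hamiltonian action of a torus $T$ of half its dimension.
Equivalently, it is multiplicity free with $\fa=\ft^*$ and $A=T$.
There are no roots in this case, and the spherical sets are the convex
sets which are locally unimodular cones. A defining function is a
smooth function having $0$ as a regular value on each open face.

\begin{corollary}
Toric folded symplectic manifolds are classified by pairs consisting of
a template $(Q,\Psi,\gamma)$ with $A=T$ and a class in
$H^2(Q;\RR\oplus\Lambda^\vee)$.
\end{corollary}

For a coorientable fold $\gamma\equiv1$, and this is Hockensmith's
classification~\cite{Ho}. Example~\ref{ex:labels} shows that in general
$\gamma$ cannot be omitted.

\section{Nonabelian Origami}\label{sec:origami}

Following~\cite{CGP}, a folded symplectic manifold is \emph{origami} if
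its null foliation is a fibration by oriented circles over a compact
base.

\begin{definition}
An \emph{origami template} is a compact template in which each fold
point $q$, with $a=\Psi(q)$, has a chart such that:
\begin{itemize}
\item[(a)] $h$ is affine and $\nu=dh$ is a primitive vector of
$\Lambda^\vee$;
\item[(b)] the circle $A_\nu=\exp(\RR\nu)$ meets $I_a$ only in $1$;
\item[(c)] if $q$ is one-sided, then $\gamma(q)=\exp(\nu/2)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:origami}
A compact multiplicity free folded symplectic manifold is origami if
and only if its template is an origami template.
\end{proposition}

\begin{proof}
In a chart, the null foliation is spanned by the hamiltonian vector
field of $h$. For an origami template, Lemma~\ref{lem:I} shows that the
leaves are the orbits of a free action of $A_\nu$, or of
$A_\nu/\{1,g\}$ in the one-sided case. As $\nu$ is the primitive inward
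normal to $\{h\ge0\}$, these actions agree on overlaps. So the manifold
is origami.

Conversely, suppose that it is origami, and take a chart as in
Lemma~\ref{lem:collar} around a fold point over $a$. The leaves are
closed, so $dh_b$ has a rational direction at every point $b$ of the
connected hypersurface $Y^\circ$. Thus $dh_b$ is a positive multiple of
a fixed primitive $\nu\in\Lambda^\vee$, and by continuity so is $dh_a$.
The affine function $\langle\,\cdot-a,\nu\rangle$ vanishes on $Y$ and
is a defining function near $a$, so we may replace $h$ by it.
This gives (a).

Let $A'$ be the group generated by $A_\nu$ and $g=\gamma(q)$.
The leaves are the orbits of the circle $A'/\langle g\rangle$, which
acts locally freely, and freely on a dense set. They form a fibration,
so they have no holonomy and the action is free. By Lemma~\ref{lem:I}
this means that $A'\cap I_a=\{1\}$, which gives (b).

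For (c), let $\widetilde Z$ be the coorientation cover of the component
of the fold through a one-sided point. Along it $\nu$ and $g$ are
constant, and $A'$ acts freely. If $g\notin A_\nu$, then $g$ acts
without fixed points on the compact connected hamiltonian symplectic
manifold $B=\widetilde Z/A_\nu$. Let $b\in\psi(B)$ have maximal norm.
The fiber of the moment map of $B$ over $b$ is the set where
$(\mu,b)$ is maximal, so it is a connected symplectic submanifold.
Since $\psi$ is locally injective on $B/G$, this fiber is a single
$G_b$-orbit, and hence isotropic. It is therefore a point, which $g$
must fix. This contradiction shows that $g\in A_\nu$.
\end{proof}

Let $Q$ be an origami template. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:origami} there is an origami manifold over $Q$.
Cut it as in~\cite[\S2.2]{CGP}, making all choices $G$-invariantly.
The connected cut pieces are compact multiplicity free symplectic
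manifolds, so their orbit spaces are convex polytopes $\Delta_v$.
Cutting only collapses circles which lie inside $G$-orbits. Hence $Q$
is obtained from the finitely many $\Delta_v$ by identifying certain
pairs of facets, the components of the two-sided fold, and labeling
certain other facets, the components of the one-sided fold.
In each $\Delta_v$ these facets are pairwise disjoint.

Let $\Gamma$ be the graph with a vertex for each polytope and an edge
for each identified pair of facets. Let $\Gamma_\sigma\subset\Gamma$ be
the subgraph formed by the polytopes and facets which meet $Q_\sigma$.

\begin{theorem}\label{thm:origami}
The origami manifolds over an origami template $Q$ are classified, up
to isomorphism over $Q$, by the group
\[
\cH(Q)=\coker\Big(H^1(\Gamma;\Lambda^\vee)\to
\bigoplus_\sigma H^1(\Gamma_\sigma;\ZZ)\Big)\ ,
\]
where the map is restriction followed by pairing with $\sigma$.
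This group is finite. It is zero if $G$ is a torus or $\Gamma$ is a
tree.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:K2}(a), the set $Q_\sigma\cap\Delta_v$ is open and
closed in the convex set $\Delta_v\cap\sigma^\perp$, so it is empty or
equal to that set. The Mayer--Vietoris sequences of the closed cover by
the $\Delta_v$ then identify the cohomology of $Q$ and $Q_\sigma$ with
that of $\Gamma$ and $\Gamma_\sigma$, compatibly with restriction.
The formula follows from~\eqref{eq:les}, and the classification from
Theorem~\ref{thm:main} and Proposition~\ref{prop:origami}.
The last assertion is immediate from the formula.

For finiteness we show, by an argument modeled on~\cite[Part 1]{Kn2},
that the roots $\sigma$ for which $Q_\sigma$ meets a given $\Delta_v$
are linearly independent. By convexity they are nonnegative on
$\Delta_v$, hence positive at an interior point. So it suffices to show
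that $(\sigma,\rho)\le0$ for any two distinct ones, say
$\sigma\in S_x$ and $\rho\in S_y$ with $x,y\in\Delta_v$.

If $(\sigma,y)=0$ or $(\rho,x)=0$, then both belong to $S_y$ or to
$S_x$, and the inequality holds because they are simple roots.
Otherwise, suppose that $(\sigma,\rho)>0$. The reflection $\beta$ of
$\rho$ in $\sigma$ then satisfies $(\beta,x)>0>(\beta,y)$, so
$\beta^\perp$ meets the interior of $\Delta_v$. The reflection in
$\beta$ thus exchanges two distinct points of
$\Delta_v\subset\ft^*_+$. This is impossible, since on $\fa$ it agrees
with an element of the Weyl group of $G$.

It follows that, for each edge of $\Gamma$, pairing $\Lambda^\vee$ with
the roots whose graphs contain that edge is a map with finite cokernel.
Hence the map on 1-cochains has finite cokernel, and $\cH(Q)$ is a
quotient of this cokernel.
\end{proof}

\begin{remark}
In the toric case, conditions (a) and (b) for an origami template say
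that $\nu$ and the primitive normals to the facets of $P$ through $a$
are part of a basis of $\Lambda^\vee$. This is Delzant's condition on
$\{h\ge0\}$ at $a$. So our origami templates are then those
of~\cite{CGP}, and Theorem~\ref{thm:origami} reduces to the
classification given there.
\end{remark}

\begin{example}
Let $SO(3)$ act diagonally on the product $X=S^2\times S^2$ of two unit
spheres, with moment map $x_1+x_2$. The exchange of factors $\kappa$ is
an automorphism of $X$. Give the 2-torus with angles $(u,\phi)$ the
origami form $\cos u\,du\wedge d\phi$, and let $S^1$ rotate $\phi$.
Then
\[
M_j=(X\times\RR\times S^1)\big/
\big((x,u,\phi)\sim(\kappa^jx,u+2\pi,\phi)\big)\ ,\qquad j=0,1\ ,
\]
are compact, oriented, multiplicity free origami manifolds for
$G=SO(3)\times S^1$. They have the same template, namely two equal
rectangles glued along their top and bottom edges. The rational
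cohomology of $M_j$ is the tensor product of the $\kappa^j$-invariant
cohomology of $X$ with that of the 2-torus. Therefore
\[
b_2(M_0)=3\qquad\text{and}\qquad b_2(M_1)=2\ .
\]

Here $\Lambda=\ZZ\alpha\oplus\ZZ$, where $\alpha$ is the positive root
of $SO(3)$. The function $|x_1+x_2|$ is not smooth, so the side of the
rectangles on which it vanishes carries a root, which can only be
$\alpha$ or $2\alpha$. The exchange $\kappa$ rotates $(x_1,x_2)$ by
$\pi$ about $x_1+x_2$. It is thus a constant automorphism with
$\alpha(\kappa)=-1$, and the root is $2\alpha$.
Both $\Gamma$ and $\Gamma_{2\alpha}$ are circles, so $\cH(Q)=\ZZ/2$.
Hence $M_0$ and $M_1$ are the only manifolds with this template.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC}
D. Akhiezer and S. Cupit-Foutou,
\emph{On the canonical real structure on wonderful varieties},
J. Reine Angew. Math. \textbf{693} (2014), 231--244.

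\bibitem{CGP}
A. Cannas da Silva, V. Guillemin and A. R. Pires,
\emph{Symplectic origami},
Int. Math. Res. Not. (2011), 4252--4293.

\bibitem{CGW}
A. Cannas da Silva, V. Guillemin and C. Woodward,
\emph{On the unfolding of folded symplectic structures},
Math. Res. Lett. \textbf{7} (2000), 35--53.

\bibitem{De}
T. Delzant,
\emph{Hamiltoniens p\'eriodiques et images convexes de l'application
moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{Go}
M. Gotay,
\emph{On coisotropic imbeddings of presymplectic manifolds},
Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

\bibitem{GS1}
V. Guillemin and S. Sternberg,
\emph{Multiplicity-free spaces},
J. Differential Geom. \textbf{19} (1984), 31--56.

\bibitem{GS2}
V. Guillemin and S. Sternberg,
\emph{Symplectic Techniques in Physics},
Cambridge University Press, 1984.

\bibitem{Ho}
D. Hockensmith,
\emph{A classification of toric, folded-symplectic manifolds},
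Ph.D. thesis, University of Illinois at Urbana-Champaign, 2015,
arXiv:1511.08108.

\bibitem{KL}
Y. Karshon and E. Lerman,
\emph{Non-compact symplectic toric manifolds},
SIGMA \textbf{11} (2015), 055.

\bibitem{Kn1}
F. Knop,
\emph{Automorphisms of multiplicity free Hamiltonian manifolds},
J. Amer. Math. Soc. \textbf{24} (2011), 567--601.

\bibitem{Kn2}
F. Knop,
\emph{Classification of multiplicity free quasi-Hamiltonian manifolds},
arXiv:2210.07637.

\bibitem{Lee}
C. R. Lee,
\emph{Folded symplectic toric four-manifolds}, arXiv:1508.01137.

\bibitem{LMTW}
E. Lerman, E. Meinrenken, S. Tolman and C. Woodward,
\emph{Nonabelian convexity by symplectic cuts},
Topology \textbf{37} (1998), 245--259.

\bibitem{LT}
E. Lerman and S. Tolman,
\emph{Hamiltonian torus actions on symplectic orbifolds and toric
varieties}, Trans. Amer. Math. Soc. \textbf{349} (1997), 4201--4230.

\bibitem{Lo}
I. Losev,
\emph{Proof of the Knop conjecture},
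Ann. Inst. Fourier \textbf{59} (2009), 1105--1134.

\bibitem{Mol}
M. Mol,
\emph{On the classification of multiplicity-free Hamiltonian actions by
regular proper symplectic groupoids}, arXiv:2401.00570.

\bibitem{OS}
L. O'Shea and R. Sjamaar,
\emph{Moment maps and Riemannian symmetric pairs},
Math. Ann. \textbf{317} (2000), 415--457.

\end{thebibliography}

\end{document}
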